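\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\e}{\mathbf{e}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title[Exotic nonleaves with wild ends]{Exotic nonleaves with wild ends, and leaves of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any connected topological $4$--manifold and let $\Lambda\subset M$ be infinite, compact and totally disconnected. We prove that $M\setminus\Lambda$ has a continuum of smoothings that are not leaves of any $C^{1,0}$ codimension one foliation of a closed manifold. Meni\~no Cot\'on and Schweitzer obtained this for $M$ closed and simply connected and $\Lambda$ tame. Our proof applies to every $4$--manifold having a nonisolated end with a neighborhood that embeds in $S^4$.

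Two realization theorems complement this result. Every connected smooth $n$--manifold is a leaf of a $C^\infty$ foliation of a closed manifold, in a codimension depending only on $n$. Some exotic $\R^4$ is a leaf of a $C^{1,0}$ codimension one foliation of a closed $5$--manifold.
\end{abstract}

\maketitle

\section*{Introduction}

J.~Sondow \cite{Sondow} asked which open manifolds occur as leaves of foliations of closed manifolds. In dimension four the answer depends on the smooth structure. C.~Meni\~no Cot\'on and P.~A.~Schweitzer \cite[Theorem 1]{MS2} considered the complement of an infinite, compact, totally disconnected, tame set in a closed simply connected $4$--manifold. They found a continuum of smoothings of it that are not leaves in codimension one and class $C^{1,0}$. Here $C^{1,0}$ means that the leaves are $C^1$ and tangent to a continuous plane field.

Simple connectivity and tameness enter their proof by providing a saturated product neighborhood of the leaf. We give an obstruction that needs no such neighborhood and is concentrated at a single end. We also show that no obstruction of any kind survives in high codimension.

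\medskip

\noindent{\bf Historical background.} All surfaces are leaves in codimension one, by J.~Cantwell and L.~Conlon \cite{CC}. The first nonleaves in that codimension are due to E.~Ghys \cite{Ghys} and to T.~Inaba, T.~Nishimori, M.~Takamura and N.~Tsuchiya \cite{INTT}; further topological examples appear in \cite{AH,SS}. Certain exotic $\R^4$'s are nonleaves for $C^2$ foliations of codimension one \cite{MS1}. That paper records as open whether any exotic $\R^4$ is a leaf, together with a folklore conjecture that none is a leaf of a smooth foliation. Meni\~no Cot\'on \cite{Men} found $C^2$ nonleaves of codimension one that are leaves in codimension two, and noted that it was unknown whether a $C^0$ nonleaf of codimension one can be a leaf in higher codimension. If the ambient space is only required to be a compact lamination, every manifold is a leaf, by J.~\'Alvarez L\'opez and R.~Barral Lij\'o \cite{AB1,AB2}.

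Our main theorem reads as follows.

\begin{thmA}\label{t:main}
Let $W$ be a connected topological $4$--manifold with a nonisolated end, some neighborhood of which is homeomorphic to an open subset of $S^4$. Then $W$ has a continuum of pairwise nondiffeomorphic smoothings, none of them diffeomorphic to a leaf of a $C^{1,0}$ codimension one foliation of a closed manifold.

In particular, this holds for $W=M\setminus\Lambda$, where $M$ is any connected topological $4$--manifold and $\Lambda$ is any infinite, compact, totally disconnected subset.
\end{thmA}

Thus $M$ may be noncompact or nonorientable, its fundamental group is arbitrary, and $\Lambda$ may be wild at every point. The theorem also covers every connected open subset of $\R^4$ with infinitely many ends.

Like the arguments of \cite{Ghys,MS2}, the proof rests on Dippolito's octopus decomposition. From \cite{MS2} we also take the idea of marking ends with large exotic $\R^4$'s of the two orientations. The new ingredients are a criterion that makes no assumption on holonomy (Theorem~\ref{t:criterion}) and a sequence of exotic $\R^4$'s, none of which embeds in a sum of later ones (Proposition~\ref{p:chain}). The sequence is detected by the invariant $r_0$ of Y.~Nozaki, K.~Sato and M.~Taniguchi \cite{NST}, which takes the place of Taubes' theorem on periodic ends.

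Some restriction on the codimension is necessary in Theorem~\ref{t:main}, because Sondow's question has the following answer when the codimension is left free.

\begin{thmA}\label{t:all}
Every connected smooth $n$--manifold without boundary is diffeomorphic to a leaf of a $C^\infty$ foliation of codimension $(n+1)(n+2)+1$ of a closed manifold.
\end{thmA}

So Ghys' nonleaves and all exotic $\R^4$'s are leaves of smooth foliations. For one exotic $\R^4$ we can reach codimension one, in the regularity of Theorem~\ref{t:main}.

\begin{thmA}\label{t:R4}
The exotic $\R^4$ of Bi\v{z}aca and Gompf \cite{BG} is diffeomorphic to a proper leaf of a $C^{1,0}$ codimension one foliation of a closed $5$--manifold.
\end{thmA}

We do not decide whether Theorem~\ref{t:main} holds for finite $\Lambda$, nor whether codimension two suffices in Theorem~\ref{t:all}.

Sections 1 and 2 contain the foliation theory for Theorem~\ref{t:main} and are valid in every dimension. Section 3 constructs the exotic $\R^4$'s, and Section 4 assembles the nonleaves. Theorems~\ref{t:all} and \ref{t:R4} are proved in Section 5.

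\section{Necessary conditions on the ends of a leaf}\label{s:ends}

Embeddings between oriented manifolds of equal dimension are understood to be smooth and orientation preserving. For compact domains it makes no difference whether they are $C^1$ or $C^\infty$. We write $-C$ for $C$ with the opposite orientation and $\xi(N)$ for the space of ends of $N$.

\begin{definition}
A {\em tail} of an $n$--manifold is a connected noncompact submanifold of dimension $n$ that is closed as a subset and has compact nonempty boundary. A {\em block} is a compact, simply connected, oriented $n$--manifold with boundary. If $\e$ is an end of an oriented tail $N$, then $\CC(\e)$ denotes the class of blocks that embed in every neighborhood of $\e$. A block {\em recurs} in $N$ if it belongs to $\CC(\e)$ for some $\e\in\xi(N)$.
\end{definition}

Since blocks are connected and $\xi(N)$ is compact, a block recurs if and only if it embeds in the complement of every compact subset of $N$.

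Throughout this section $\FF$ is a $C^{1,0}$ codimension one foliation of a closed manifold $V$ with $T\FF$ oriented, and $N$ is a tail of a leaf $L$. We do not assume transverse orientability. Fix a smooth one--dimensional foliation $\NN$ transverse to $\FF$. Sliding along $\NN$ gives orientation preserving $C^1$ diffeomorphisms between nearby plaques.

Let $\lim N$ be the set of limits in $V$ of sequences that leave every compact subset of $N$. It is compact and nonempty, and it is saturated because $\partial N$ is compact.

\begin{lemma}\label{l:recur}
A block embedded in a leaf of $\lim N$ recurs in $N$.
\end{lemma}

\begin{proof}
By Reeb stability the block $C$ lies in a foliated product $C\times(-1,1)$. An interior point of $C$ is the limit of a sequence $x_k$ going to infinity in $N$. The slices through the $x_k$ have bounded diameter. Hence they eventually lie in $N$ and leave every compact subset of it.
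\end{proof}

For the rest of the section suppose that $L\not\subset\lim N$. Let $U$ be the component of $V\setminus\lim N$ containing $L$, so that $N$ is properly embedded in $U$. The metric completion $\hat U$ is a foliated manifold with boundary. Each component of $\partial\hat U$ covers a leaf of $\lim N$ with degree one or two.

\begin{theorem}[Dippolito \cite{Dip,CaCo}]\label{t:octopus}
There is a decomposition $\hat U=K\cup B$ with $K$ compact and $B$ closed, and a bundle $p:B\to S$ whose fibers are compact $\NN$--arcs with both endpoints in $\partial\hat U$. The base $S$ has compact boundary and finitely many components, and $K\cap B=p^{-1}(\partial S)$.
\end{theorem}

This is usually stated for transversely oriented foliations, where the bundle is trivial. In general one applies that statement to the transverse orientation cover and makes the arms invariant by adding their images under the deck involution. The involution has no fixed point, so it preserves no fiber, and the bundle descends.

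Enlarge $K$ so that $\partial N\cap B=\emptyset$. Then $N\cap B$ is a union of leaves of the foliated bundle $B$.

\begin{lemma}\label{l:spiral}
Let $F$ be a component of $\partial\hat U$ that meets the closure of $N$ in $\hat U$.
\begin{enumerate}
\item For every $z\in F$, the points of $N$ on a short $\NN$--arc issuing from $z$ form a sequence converging monotonically to $z$.
\item The set $\EE_F\subset\xi(N)$ of ends at which this sequence accumulates is independent of $z$. Any sequence in $N$ converging to a point of $F$ accumulates only at ends in $\EE_F$.
\item $\EE_F$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
A path in $F$ lifts along $\NN$ to nearby leaves. Lifts close enough to $F$ miss any given compact subset of $N$, and in particular $\partial N$. So such a lift stays in $N$ if it starts there. Moreover, along a sequence of lifts tending to $F$, the initial and final points accumulate at the same ends. Since $N$ is properly embedded in $U$, this proves (1) and (2).

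Let $y_1,y_2,\dots$ be the sequence in (1). The holonomy of a loop in $F$ based at $z$ sends $y_i$ to $y_{i+d}$ for some $d\in\Z$ and all large $i$. If $d\neq0$ for some loop, its lifts show that each residue class modulo $d$ converges to an end, which gives (3).

Suppose that $d=0$ for every loop. Transport along paths then numbers unambiguously the points of $N$ close to each $z'\in F$ on its $\NN$--arc; call them $y_i(z')$. By compactness, for all large $i$ the map $y_i$ is defined and continuous near $F\cap K$ and avoids $\partial N$ there. For $z'\in F\cap B$, continue the numbering consecutively along the whole fiber. The numbering is continuous on $F\cap B$, and the set of integers used is constant on each of its finitely many components.

Thus for large $i$ we get a local diffeomorphism $y_i:F\to L$ that avoids $\partial N$. It is proper as a map into $\hat U$, since $p\circ y_i=p$ on $F\cap B$. Its image is therefore open and closed in $L$, and so equals $L$. This contradicts $\partial N\ne\emptyset$.
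\end{proof}

Now let $P$ be a block $C$, possibly with an arc attached at one endpoint, and let $x_0\in P$. Let $f:P\to N\cap B$ be a map that embeds $C$. Denote by $J$ the fiber through $t_0=f(x_0)$ and put $T=J\cap N$. Since $P$ is simply connected, the foliated bundle is trivial over $p\circ f$. We obtain a continuous family $f_t:P\to B$, $t\in J$, of maps into leaves, with
\[
p\circ f_t=p\circ f,\qquad f_t(x_0)=t,\qquad f_{t_0}=f .
\]
For $t\in T$ the image of $f_t$ lies in $N$. These images leave every compact subset of $N$ as $t$ tends to $\partial J$.

\begin{lemma}\label{l:slide}
The map $f_t$ embeds $C$ in $N$ for all but finitely many $t\in T$. If $T$ is finite and $t\in\partial J$, then $f_t$ embeds $C$ in $\partial\hat U$.
\end{lemma}

\begin{proof}
Each $f_t|_C$ is an orientation preserving immersion, so only injectivity is in question. If $x,y\in C$ and $pf(x)=pf(y)$, there is a homeomorphism $g$ of $J$ with $f_t(x)=f_{g(t)}(y)$ for all $t$, and $g(T)=T$. This $g$ is the holonomy of a loop in $S$ whose homotopy class is locally constant in $(x,y)$. The set of such pairs is compact, so only finitely many maps $g$ occur.

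Assume $x\neq y$, so that $g(t_0)\ne t_0$. The set $T$ is closed and discrete in $\intr J$, hence ordered like an interval of $\Z$. If $g$ is increasing, it acts on $T$ as a nonzero translation. Then $T$ is infinite and contains no fixed point of $g$. If $g$ is decreasing, it has exactly one fixed point, which lies in $\intr J$. Both assertions follow.
\end{proof}

\section{A local criterion for $C^{1,0}$ nonleaves}

\begin{theorem}\label{t:criterion}
Let $N$ be an oriented tail of a smooth manifold $W$ and let $\e\in\xi(N)$. Suppose that every neighborhood of $\e$ in $N$
\begin{enumerate}
\item contains a block that does not recur in $N$, and
\item is a neighborhood of some end $\e'$ with $\CC(\e')\not\subset\CC(\e)$.
\end{enumerate}
Then $W$ is not diffeomorphic to a leaf of a $C^{1,0}$ codimension one foliation of a closed manifold.
\end{theorem}

\begin{proof}
Suppose that it is. The orientation of $N$ lifts it to a tail of a leaf $L$ in the double cover that orients $T\FF$, so we are in the setting of Section~\ref{s:ends}. By (1) and Lemma~\ref{l:recur}, $L\not\subset\lim N$. Write $\hat U=K\cup B$ as above.

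Case 1: some neighborhood of $\e$ lies in $B$. Choose in it a block $C$ that does not recur, and apply Lemma~\ref{l:slide} to the inclusion. The set $T$ must be finite, for otherwise $C$ would recur. So $C$ embeds in a component $F$ of $\partial\hat U$ containing an endpoint of $J$. By Lemma~\ref{l:spiral}(1), the closure of $N$ misses $F$.

Let $F_0\subset\lim N$ be the leaf covered by $F$. If the degree were two, both local sides of $F_0$ would correspond to $F$, and the closure of $N$ would meet $F$. Hence $F\to F_0$ is a diffeomorphism. Now $C$ recurs by Lemma~\ref{l:recur}, a contradiction.

Case 2: every neighborhood of $\e$ meets $K$. Only finitely many components of $\partial\hat U$ meet $K$, so by Lemma~\ref{l:spiral} only finitely many ends have this property. Choose a tail $N'\subset N$ that is a neighborhood of $\e$ and of no other such end.

\smallskip
\noindent{\bf Claim.} If $N'$ is small enough, then for each $z\in N'\cap K\cap B$ the intersection of $N$ with the fiber through $z$ accumulates at $\e$.
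\smallskip

Otherwise there are points $z_k\in N\cap K\cap B$ converging to $\e$ for which this fails. A subsequence converges in $\hat U$ to a point of some component $F$ of $\partial\hat U$, and $\e\in\EE_F$ by Lemma~\ref{l:spiral}(2). For large $k$ in the subsequence, the fiber through $z_k$ has an endpoint in $F$. Its intersection with $N$ then accumulates at every end in $\EE_F$. This proves the Claim.

By (2) there are an end $\e'\neq\e$ of $N'$ and a block $C\in\CC(\e')\setminus\CC(\e)$. Some neighborhood of $\e'$ misses $K$, so $C$ embeds in $N'\setminus K$. Join it to $K$ by a path in $N'$, stopped at its first point $z$ in $K$. The block and the path define a map $f:P\to N\cap B$, and we take $f(x_0)=z$. The Claim gives points $t_k\in T$ converging to $\e$. The sets $f_{t_k}(P)$ are connected, contain $t_k$ and leave every compact set, so they converge to $\e$. By Lemma~\ref{l:slide}, $C\in\CC(\e)$, again a contradiction.
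\end{proof}

\section{Exotic structures on $\R^4$}

\subsection{Background}

The gauge theory that we need is contained in two statements.

\begin{theorem}[Fr{\o}yshov \cite{Fro}; Nozaki--Sato--Taniguchi {\cite[Theorem 1.1, Corollary 1.3]{NST}}]\label{t:gauge}
Oriented integral homology $3$--spheres have invariants $h(Y)\in\Z$ and $r_0(Y)\in(0,\infty]$ with the following properties.
\begin{enumerate}
\item $h$ is additive under connected sum and $h(-Y)=-h(Y)$. If $Y$ bounds a simply connected negative definite $4$--manifold, then $h(Y)\geq0$.
\item $r_0(S^3)=\infty$ and $r_0(Y\#Y')\geq\min\{r_0(Y),r_0(Y')\}$. If $h(Y)<0$, then $r_0(Y)<\infty$.
\item If $Y_1\sqcup-Y_2$ bounds a simply connected negative definite $4$--manifold and $r_0(Y_1)<\infty$, then $r_0(Y_2)<r_0(Y_1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Baldwin--Sivek {\cite[\S1.1 and \S9]{BS}}]\label{t:BS}
If a knot $K\subset S^3$ has a transverse representative of positive self-linking number, then $h(S^3_1(K))<0$.
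\end{theorem}

Call a knot {\em good} if it has a Legendrian representative with Thurston--Bennequin number $1$. One of the two transverse push-offs then has positive self-linking number, so Theorem~\ref{t:BS} applies. The right-handed trefoil is good. Let $D_mK$ be the positively clasped Whitehead double of $K$ formed with framing $m$. If $K$ is good and $m\le1$, then $D_mK$ is good, by Legendrian doubling \cite{Rud,AM}. We write $X_m(K)$ for the $4$--ball with a $2$--handle attached along $K$ with framing $m$.

\begin{notation}[Casson towers, see \cite{Cas} and {\cite[\S6.1]{GS}}]\label{n:tower}
Regard $B^4$ as a $2$--handle and let $\nu$ be a tubular neighborhood of its core. The closure $T_0$ of $B^4\setminus\nu$ is a collar on a solid torus $H_0\subset S^3$, whose central circle is the belt circle of the handle. The untwisted Whitehead double of the attaching circle is unknotted in $S^3$ and bounds a standard disk inside $\nu$. So there is an orientation preserving diffeomorphism $\tau$ of $B^4$ taking $\nu$ to a thin tubular neighborhood of that disk. Then $T_k=\tau^k(T_0)$ is a Casson tower of height $k$ with attaching region $H_0$ and one double point at each stage, all of the same sign. Put $H_k=\tau^k(H_0)$.
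\end{notation}

By Freedman's work \cite{Fre}, the attaching circle of a tower of height six bounds a topological disk with a product neighborhood in the tower; height four is in fact enough \cite{CP}. The next lemma is a form of the usual construction of exotic $\R^4$'s from topologically slice knots \cite{Gom}, with control on where they lie.

\begin{lemma}\label{l:ball}
For any knot $K$, the trace $X_0(D_mK)$ embeds in $X_m(K)$. Moreover $X_0(D_0^6K)$ embeds in an open subset of $X_0(K)$ homeomorphic to $\R^4$.
\end{lemma}

\begin{proof}
Apply Notation~\ref{n:tower} to the $2$--handle of $X_m(K)$. The union of the $0$--handle and $\tau(\nu)$ is a trace of $D_mK$. Its framing is zero because the pattern has winding number zero.

For $m=0$, iteration gives a copy of $X_0(D_0^6K)$ with complement $T_6$. Let $\Delta\subset T_6$ be Freedman's disk, and let $E\subset X_0(K)$ be the complement of a thin open product neighborhood of $\Delta$. As $\Delta$ lies in the $2$--handle, it induces the same framing on the belt circle as the cocore. Hence $\partial E=S^3$ and $\chi(E)=1$. The group $\pi_1(E)$ is normally generated by a meridian of $\Delta$. A meridian of the belt circle is isotopic in its complement to the attaching circle, which is null-homotopic in the $0$--handle. So $E$ is contractible, and $\intr E$ is homeomorphic to $\R^4$ by \cite{Fre}. Push $X_0(D_0^6K)$ into $\intr E$.
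\end{proof}

\subsection{A descending sequence of exotica}

\begin{definition}
A compact simply connected smooth oriented $4$--manifold $Q$ is {\em positive} if its boundary components are integral homology spheres and its intersection form is positive definite (possibly of rank zero). Let $Y_Q$ be the connected sum of the boundary components, with $Y_Q=S^3$ if $Q$ is closed. Put $r(Q)=r_0(Y_Q)$ and $h(Q)=h(Y_Q)$.
\end{definition}

A connected sum of positive manifolds is positive, and
\begin{equation}\label{e:sum}
r(Q\#Q')\geq\min\{r(Q),r(Q')\},\qquad h(Q\#Q')=h(Q)+h(Q').
\end{equation}

\begin{lemma}\label{l:obstruct}
Let $K$ be a good knot. If a positive manifold $Q$ contains $k\geq1$ disjoint copies of $X_0(K)$, then $k\leq-h(Q)$ and $r(Q)<r_0(S^3_1(K))<\infty$.
\end{lemma}

\begin{proof}
Form the connected sum with $\CP$ at a point of the core of each of the $k$ handles, and sum that core with a projective line. This gives $k$ disjoint copies of $X_1(K)$ in $Q\#k\CP$. Let $P$ be the complement of their interiors. Its fundamental group is normally generated by the $k$ belt circles. Each of them bounds a disk in $P$, supplied by a second projective line. Thus $P$ is simply connected. Its intersection form is an orthogonal summand of a positive definite form.

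Drill out arcs to join boundary components, or remove a ball if $Q$ is closed, and reverse the orientation. The result is simply connected and negative definite, with boundary $(\#^kS^3_1(K))\sqcup-Y_Q$. Theorems~\ref{t:gauge} and \ref{t:BS} give $h(Q)\le k\,h(S^3_1(K))\le-k$. The same construction with a single copy gives the inequalities for $r$.
\end{proof}

\begin{proposition}\label{p:chain}
There are real numbers $\rho_0<\rho_1<\cdots$ and, for $j\geq1$, inclusions $C_j\subset\RR_j\subset Q_j$ such that:
\begin{enumerate}
\item $C_j$ is a block and $\RR_j$ is homeomorphic to $\R^4$;
\item $Q_j$ is positive and $r(Q_j)=\rho_{j-1}$;
\item $-\RR_j$ embeds in $\CP$;
\item if a positive manifold $Q$ contains $k\geq1$ disjoint copies of $C_j$, then $k\le-h(Q)$ and $r(Q)<\rho_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_0$ be the right-handed trefoil, and define good knots $J_j=D_1K_{j-1}$ and $K_j=D_0^6J_j$. Put $\rho_j=r_0(S^3_1(K_j))$. Lemma~\ref{l:ball} provides
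\[
C_j=X_0(K_j)\subset\RR_j\subset X_0(J_j)\subset X_1(K_{j-1})=Q_j ,
\]
which gives (1) and (2). Lemma~\ref{l:obstruct} gives (4), and (4) with $Q=Q_j$ gives $\rho_{j-1}<\rho_j$.

One crossing change unknots $J_j$. Blowing up the resulting double point with the suitable sign yields a null-homologous slice disk, so $X_0(J_j)$ embeds in $\CP$ or in $-\CP$. Since $r(\CP)=\infty$, Lemma~\ref{l:obstruct} excludes the first possibility. This proves (3).
\end{proof}

\section{Exotic nonleaves}

Let $W$ be as in Theorem~\ref{t:main} and let $\e$ be the given end. A neighborhood of $\e$ inherits a smooth structure and an orientation from $S^4$. Take a smooth tail $N_0$ about $\e$ inside it. Since $\e$ is not isolated, $N_0$ has another end. Choose a smaller tail about $\e$ that misses a connected set made of $\partial N_0$, finitely many arcs and a ray to that other end. Add to it all complementary components except the one containing $\partial N_0$. We obtain a tail $N\subset N_0$ about $\e$ such that $W\setminus\intr N$ is connected and noncompact.

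Connected noncompact $4$--manifolds, with or without boundary, are smoothable \cite[\S8.2]{FQ}, and smoothings of $3$--manifolds are unique up to isotopy. Hence every smoothing of $N$ extends to $W$.

Choose distinct ends $\e_1,\e_2,\dots$ of $N$, different from $\e$ and converging to it. Choose smooth proper rays to them in $\intr N$, with disjoint closed tubular neighborhoods $A_j$ that converge to $\e$. Inside each $A_j$ choose a locally finite family $A_{j,0},A_{j,1},\dots$ of disjoint closed tubular neighborhoods of proper rays. All these sets are closed half-spaces.

\begin{definition}[The family of nonleaves]
Let $I$ be an infinite set of positive integers. Form $N_I$ from $N$ by taking, for every $j\in I$, the end--sum with $\RR_j$ along $A_{j,0}$ and with $-\RR_j$ along each $A_{j,i}$, $i\geq1$. We say that these summands have {\em index} $j$.
\end{definition}

End--sum with an exotic $\R^4$ replaces a half-space by a manifold homeomorphic to it relative to the boundary \cite[\S9.4]{GS}. So $N_I$ is a smoothing of $N$. Let $W_I$ be an extension of it to $W$.

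\begin{lemma}\label{l:types}
No $C_i$ recurs in $N_I$. For $\e'\in\xi(N_I)$, the number
\[
m(\e')=\inf\{i\mid -C_i\in\CC(\e')\}
\]
equals $j$ if $\e'=\e_j$ with $j\in I$, and is infinite otherwise.
\end{lemma}

\begin{proof}
A compact subset of an end--sum embeds in the corresponding connected sum. Indeed, it meets the gluing hyperplane within a $3$--ball. This ball lies on the boundary of a smooth $4$--ball in each discarded half-space, and those $4$--balls can be used to form the connected sum. Consequently a compact set $Z\subset N_I$ embeds in the connected sum of $S^4$ with the finitely many summands that it meets. Embed each summand $\RR_j$ in $Q_j$ and each summand $-\RR_j$ in $\CP$. The same can be done for $-Z$, with the two kinds of summands exchanged. Proposition~\ref{p:chain} and \eqref{e:sum} now have two consequences.

\begin{enumerate}
\item[(a)] An open set that meets no summand of index $\leq i$ contains neither $C_i$ nor $-C_i$. This is because its compact subsets, with either orientation, embed in positive manifolds with $r\geq\rho_i$.
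\item[(b)] An open set that meets only summands of index $j$ contains at most $-h(Q_j)$ disjoint copies of $C_i$. This is because its compact subsets embed in manifolds $Q_j\#l\CP$.
\end{enumerate}

For each $i$, every end other than the $\e_j$ with $j\in I$ has a neighborhood as in (a); this includes $\e$. So neither $C_i$ nor $-C_i$ belongs to $\CC$ of such an end. For $j\in I$, the end $\e_j$ has a neighborhood as in (b). Hence $C_i\notin\CC(\e_j)$ for all $i$, and (a) gives $-C_i\notin\CC(\e_j)$ for $i<j$. Finally $-C_j\in\CC(\e_j)$, since the summands $-\RR_j$ converge to $\e_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For all large $j\in I$, a given neighborhood of $\e$ contains $C_j$ and is a neighborhood of $\e_j$. By Lemma~\ref{l:types}, the block $C_j$ does not recur in $N_I$, and $-C_j\in\CC(\e_j)\setminus\CC(\e)$. Theorem~\ref{t:criterion} shows that $W_I$ is not a leaf.

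The set $I$ is the set of finite values of $m$ on $\xi(N_I)$. It is therefore determined by the oriented tail $N_I$ outside any compact set. In a fixed smooth manifold, every tail agrees outside a compact set with a union of complementary components of some member of a fixed exhaustion by compact submanifolds. So there are only countably many oriented tails up to compact modification. Each diffeomorphism class thus contains $W_I$ for only countably many $I$, and a continuum of classes occur.

For the last assertion, recall that a compact totally disconnected set separates no connected open subset of a $4$--manifold. So $M\setminus\Lambda$ is connected and $\Lambda$ is a subspace of $\xi(M\setminus\Lambda)$. An accumulation point of $\Lambda$ is a nonisolated end, and a chart of $M$ at that point gives the required neighborhood.
\end{proof}

\section{Smooth realization}

\subsection{Higher codimension}

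Let $L$ be a connected $n$--manifold. We assume it noncompact, since otherwise a product foliation proves Theorem~\ref{t:all}. As in \cite{AB2}, we describe $L$ by finitely many local patterns. To obtain a smooth transverse structure, we stretch $L$ until its patterns can be read from finitely many sequences indexed by $\Z$, and we store those sequences in horseshoes. The use of $n+1$ shifted grids is suggested by Kolmogorov's superposition theorem. The ambient manifold is closed up by the following result.

\begin{theorem}[Thurston \cite{Thu}; see {\cite[\S1.1]{Mei}}]\label{t:Thurston}
Let $\gamma$ be a smooth Haefliger structure of codimension $q\geq2$ on a compact manifold $M$, with normal bundle $\nu_\gamma$. Let $\omega:TM\to\nu_\gamma$ be a fiberwise surjective bundle map that equals the differential of $\gamma$ near $\partial M$. Then $M$ has a smooth foliation of codimension $q$ that agrees with $\gamma$ near $\partial M$.
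\end{theorem}

A closed set $Z\subset\R^d$ has {\em finite local complexity} if, for each bounded set $G$, only finitely many sets $(Z-k)\cap G$ occur as $k$ ranges over $\Z^d$. The image of such a set in $\R^d/\Z^d$ is compact.

\begin{lemma}\label{l:FLC}
For $d=2n+2$, the manifold $L$ has a proper smooth embedding in $\R^d$ whose image has finite local complexity.
\end{lemma}

\begin{proof}
Embed $L$ in $(0,\infty)\times\R^{d-1}$ so that the first coordinate $s$ is proper on $L$ and, near each integer level $s=k$, the image is a cylinder over a closed manifold $\Sigma_k$. Dilate the compact piece between levels $k$ and $k+1$ by a large factor $\lambda_k$. Translate the pieces apart and join consecutive ones by $\{(s,\lambda(s)y)\mid y\in\Sigma_k\}$, where $\lambda(s)$ passes very slowly from $\lambda_{k-1}$ to $\lambda_k$. We can thus arrange that every ball of radius $10$ centered on $L$ meets $L$ in a graph of uniformly small $C^4$ norm over the tangent space. The nearest point projection $\pi$ is then defined on the $2$--neighborhood of $L$, with bounded derivatives of orders one to three.

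Let $\Phi(x)$ be the pair formed by $x-\pi(x)$ and the normal space at $\pi(x)$. This is a $C^2$--bounded map into the tautological bundle over a Grassmannian, which we regard as a submanifold of a Euclidean space. It is transverse to the zero section, and $L$ is the preimage of that section.

Take a $\Z^d$--periodic partition of unity $\{\phi_\alpha\}$ supported in closed balls of diameter less than $1/4$. Keep the indices whose balls lie in the $2$--neighborhood of $L$. By the Arzel\`a--Ascoli theorem, on these balls $\Phi$ has smooth approximations $\Phi_\alpha$, as $C^1$--close as we wish, that take only finitely many forms up to $\Z^d$--translation. On the set where the retained $\phi_\alpha$ sum to one, retract $\sum\phi_\alpha\Phi_\alpha$ to the bundle, and let $L'$ be the preimage of the zero section. By the implicit function theorem $L'$ is a small smooth normal graph over $L$. It has finite local complexity because there are finitely many possibilities for each $\alpha$.
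\end{proof}

Fix such an embedding. For $0\le i\le n$ let $c_i=\frac{i}{n+1}(1,\dots,1)$, and let $\Gamma_i$ be the set of $b\in\R^d$ for which some coordinate of $b-c_i$ is an integer. Off $\Gamma_i$ put $v_i(b)=\lfloor b-c_i\rfloor\in\Z^d$. The set $\bigcap_i\Gamma_i$ is a countable union of affine subspaces of codimension $n+1$, so after a translation $L$ misses it.

As $L$ has compact image in the torus, there are smooth periodic functions $t_i:\R^d\to(-1,1)$ with $t_i<0$ on $\Gamma_i$ and $\max_it_i>0$ on $L$. Subtracting small generic constants, we may assume that $0$ is a regular value of $(t_i|_L)_{i\in A}$ for every set $A$ of indices.

Choose pairwise distinct numbers $w_i(v)$, for $0\le i\le n$ and $v\in\Z^d$, each of the form $100^l$ with $l\geq1$. Let $\sigma$ be a smooth function that vanishes on $(-\infty,0]$, has positive derivative on $(0,\infty)$ and satisfies $\sigma(1)=1$. Define $L^*\subset L\times\R^{n+1}$ by the equations
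\begin{equation}\label{e:stretch}
t_i(b)=\sigma\bigl(x_i-w_i(v_i(b))\bigr)-\sigma(-x_i),\qquad 0\le i\le n .
\end{equation}
Where $t_i(b)<0$, the $i$th equation is equivalent to $t_i(b)=-\sigma(-x_i)$, and this is its meaning on $\Gamma_i$. Writing $w=w_i(v_i(b))$, we have $-1<x_i<w+1$, and $w<x_i<w+1$ when $t_i(b)>0$. So at each point of $L^*$ some coordinate $x_i$ records the position of $b$.

\begin{lemma}
$L^*$ is a properly embedded submanifold diffeomorphic to $L$.
\end{lemma}

\begin{proof}
The derivative of the right side of \eqref{e:stretch} in $x_i$ vanishes only where $t_i=0$. By the choice of the $t_i$, the equations are therefore regular along $L^*$. The projection $L^*\to L$ is proper. Add $\varepsilon(b)x_i$ to each right side, with $\varepsilon$ a positive smooth function on $L$. The solution set becomes the graph of a smooth map $L\to\R^{n+1}$, still satisfying $-1<x_i<w+1$. If $\varepsilon$ is small enough in the strong $C^1$ topology, this set is also a small normal graph over $L^*$.
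\end{proof}

We now define sequences on $\Z$ with finitely many values. For $0\le i\le n$ put
\[
\omega_i(s)=\begin{cases}
s&\text{if }|s|\le3,\\
\bigl(s-w_i(v),\ (L-v)\cap[0,2]^d\bigr)&\text{if }|s-w_i(v)|\le3\text{ for some }v,\\
*&\text{otherwise.}
\end{cases}
\]
For $i\ne j$ put $\omega_{ij}(s)=u'-u$ if $|s-w_i(u)-w_j(u')|\le6$ for some $u,u'$ with $\|u'-u\|_\infty\le1$, and $\omega_{ij}(s)=*$ otherwise. These are well defined by uniqueness of expansions in base $100$, and $\omega_{ij}$ determines $\omega_{ji}$. For $\eta\in\Z^{n+1}$, let $a(\eta)$ be the list of the symbols $\omega_i(\eta_i)$ and $\omega_{ij}(\eta_i+\eta_j)$, $i<j$. It has $\ell=(n+1)(n+2)/2$ entries. Put $D=d+n+1$.

\begin{lemma}\label{l:read}
Every point of $[0,1]^D$ has arbitrarily small open neighborhoods $G$ with the following property. For $k=(\beta,\eta)\in\Z^d\times\Z^{n+1}$, the set $(L^*-k)\cap G$, when nonempty, depends only on $a(\eta)$.
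\end{lemma}

\begin{proof}
If the $b$--coordinate of the point is outside the closed set $L+\Z^d$, all these sets are empty for small $G$. Otherwise take $G\subset(-\frac12,\frac32)^D$ so small that some $t_i$ is positive on $G$ and, for each $j$, either $t_j<0$ on $G$ or $v_j$ is defined and constant on $G$. In the latter case put $u_j=v_j+\beta$. Assume that $(L^*-k)\cap G\neq\emptyset$.

Since $t_i>0$, we have $|\eta_i-w_i(u_i)|\le3$. So $\omega_i(\eta_i)$ gives $(L-u_i)\cap[0,2]^d$. On $G$ we have $b-v_i\in[0,2]^d$, so this determines the condition $b+\beta\in L$. The $j$th equation reads
\[
t_j(b)=\sigma\bigl(x_j+\eta_j-w_j(u_j)\bigr)-\sigma(-x_j-\eta_j),
\]
where the first term is omitted if $t_j<0$ on $G$. Nonemptiness gives $\eta_j\geq-2$, and $\eta_j\le w_j(u_j)+1$ when the first term is present.

The second term therefore vanishes on $G$ unless $|\eta_j|\le3$, and in that case $\omega_j(\eta_j)$ gives $\eta_j$. The first term vanishes on $G$ unless $|\eta_j-w_j(u_j)|\le3$. For $j=i$ this inequality holds. For $j\ne i$ it holds exactly when $\omega_j(\eta_j)$ is a symbol of the second kind and $\omega_{ij}(\eta_i+\eta_j)=v_j-v_i$. Indeed, if $|\eta_j-w_j(u')|\le3$, then $\eta_i+\eta_j$ is within $6$ of $w_i(u_i)+w_j(u')$, and so $\omega_{ij}$ tests whether $u'=u_j$. When the inequality holds, $\omega_j(\eta_j)$ gives $\eta_j-w_j(u_j)$. Thus $a(\eta)$ determines all the equations on $G$.
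\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Let $f$ be a smooth diffeomorphism of $S^2$ with a horseshoe conjugate to the full shift on an alphabet containing all our symbols \cite{Sma}. Let $\eta\in\Z^{n+1}$ act on $Y=(S^2)^\ell$ by $f^{\eta_i}$ on the factor indexed by $i$ and by $f^{\eta_i+\eta_j}$ on the factor indexed by $ij$. The sequences $\omega_i,\omega_{ij}$ define a point $y\in Y$. Its orbit closure is covered by finitely many disjoint open sets $O_a$ such that $\eta y\in O_{a(\eta)}$ for all $\eta$.

Let $V_0$ be the closed manifold obtained from $\R^D\times Y$ by identifying $(z+k,y')$ with $(z,\eta y')$ for $k=(\beta,\eta)\in\Z^D$. Define $\iota:L^*\to V_0$ by $\iota(z)=[z,y]$. This immersion is injective. For if $z,z+k\in L^*$ and $\eta y=y$, then $\eta=0$, because $\omega_i$ takes the value $0$ only once. The two points then have the same $x$--coordinates, and an index with $t_i>0$ shows that $\beta=0$.

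Let $Z$ be the closure of $\iota(L^*)$. It is covered by charts $G\times O_a$ with $G$ as in Lemma~\ref{l:read}. By that lemma, $\iota(L^*)$ meets such a chart in a product $\Pi\times\Theta$, where $\Pi$ is a properly embedded $n$--dimensional submanifold of $G$. Hence $Z$ meets it in $\Pi\times\overline\Theta$. The changes of charts are products, so the germ of $\Pi\times O_a$ at a point of $Z$ does not depend on the chart. As $Z$ is compact, these germs are represented by one smooth submanifold $E\supset Z$ of $V_0$. The plaques $\Pi\times\{y'\}$ define a smooth foliation of $E$ of codimension $2\ell$. The connected set $\iota(L^*)$ is a union of plaques, and it is a leaf.

Choose a compact neighborhood $E_0$ of $Z$ in $E$ with smooth boundary. Let $V_1\subset E\times\R$ be the boundary of $E_0\times[-1,0]$, with rounded corners. It contains a neighborhood of $Z$ in $E\times\{0\}$. Put $V=V_1\times S^1$ and let $g:V\to E\times S^1$ be the projection. The leaves of $E$ times points foliate $E\times S^1$ with codimension $2\ell+1$. Let $\gamma$ be the Haefliger structure pulled back by $g$.

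Sending the tangent vector of $S^1$ to the outward normal of $V_1$ gives an isomorphism
\[
TV\cong TV_1\oplus\R\cong g^*(TE\oplus\R)=g^*T(E\times S^1),
\]
which equals $dg$ near $Z\times S^1$. Followed by the projection to $\nu_\gamma$, it gives a surjection $\omega$ that equals the differential of $\gamma$ near $Z\times S^1$. Apply Theorem~\ref{t:Thurston} to the complement of a small open neighborhood of $Z\times S^1$ with smooth boundary. We get a smooth foliation of the closed manifold $V$ in which $\iota(L^*)\times\{\mathrm{pt}\}$ is a leaf. Its codimension is $2\ell+1=(n+1)(n+2)+1$.
\end{proof}

\subsection{An exotic $\R^4$ in codimension one}

Bi\v{z}aca and Gompf \cite{BG} constructed an exotic $\R^4$, which we call $\RR$, as the interior of the union of a compact ribbon disk exterior $X$ and a Casson handle with one positive double point at each stage. In Notation~\ref{n:tower}, with the appropriate sign of the clasp, $\RR$ is the interior of $X\cup T_\infty$. Here $T_\infty=\bigcup_kT_k$ is glued to $X$ along $H_0$. The boundary of $T_\infty$ is the Whitehead manifold $\WW=\bigcup_kH_k$, on which $\tau$ acts. The next lemma is a form of Casson's description of his handles as complements of cones on Whitehead continua \cite{Cas}.

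\begin{lemma}\label{l:product}
$T_\infty$ is diffeomorphic to $\WW\times[0,\infty)$ relative to the boundary.
\end{lemma}

\begin{proof}
Each $T_k=\tau^k(T_0)$ is the image of a collar $\kappa_k:H_k\times[0,k+1]\to B^4$. Both $\kappa_k$ and the restriction of $\kappa_{k+1}$ to $H_k\times[0,k+1]$ are compact collars of $H_k$ in the interior of $T_{k+1}$ relative to $B^4$. By uniqueness of collars they differ by a diffeomorphism that is compactly supported there and fixes $S^3$. So we may assume inductively that $\kappa_{k+1}$ extends $\kappa_k$. The union of the $\kappa_k$ is the required diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:R4}]
By Lemma~\ref{l:product}, $\RR$ is the interior of the manifold $C$ obtained by gluing $X$ to $\WW\times[0,1]$ along $H_0\times\{1\}$ and rounding corners. Write $\partial C=\partial_0C\sqcup\partial_1C$, with $\partial_0C=\WW\times\{0\}$. Choose a smooth function $s:C\to[0,1]$ that equals the second coordinate outside a compact set, is regular along the boundary, and satisfies $s^{-1}(i)=\partial_iC$ for $i=0,1$.

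Double $C$ along $\partial_1C$ and extend $s$ by $2-s$ on the second copy. Both boundary components of the double are copies of $\WW$. Glue them by $(z,0)\sim(\tau z,2)$. Using $s$ as collar coordinate, we obtain an open $4$--manifold $P$ and a smooth map $s:P\to\R/2\Z$ with $0$ and $1$ as regular values. On $P\times S^1$ consider
\[
\alpha=ds-\sin(\pi s)\,d\theta .
\]
This form never vanishes, and it is integrable because it is pulled back from a torus. Its leaves in $\intr C\times S^1$ are the graphs of the functions $\theta=\pi^{-1}\log\tan(\pi s/2)+\mathrm{const}$. They are proper and diffeomorphic to $\RR$.

It remains to compactify. The map $\tau$ acts freely and properly on $\bigcup_{k\in\Z}(H_{k+1}\setminus H_k)$, with quotient a closed $3$--manifold $\Sigma$. Choose a smooth function $u$ on this cover with $u\circ\tau=u+2$. Then $y=u-s$ is a well defined real function near infinity in $P$. For large $y_0$, the map $(z,s)\mapsto([z],y)$ identifies the complement of a compact subset of $P$ with $\Sigma\times(y_0,\infty)$. Put $t=1/y$ and add the boundary $\{t=0\}$ to obtain a compact manifold $\hat P$. Near the boundary of $\hat P\times S^1$,
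\[
t^2\alpha=dt+t^2\bigl(du-\sin(\pi u-\pi/t)\,d\theta\bigr).
\]
The coefficients are Lipschitz, and the form extends by $dt$ at $t=0$. So the double of $\hat P\times S^1$ carries a Lipschitz hyperplane field with a smooth integral manifold through every point, the hypersurface $t=0$ being one of them. By uniqueness and continuous dependence for Lipschitz differential equations, the integral manifolds form a $C^{1,0}$ foliation. It has $\RR$ as a proper leaf.
\end{proof}

\end{document}
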